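\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ac}[2]{\langle #1,\ #2\rangle}
\newcommand{\ite}{\mathsf{ite}}
\newcommand{\mgu}{\mathsf{mgu}}
\newcommand{\SupC}{\mathsf{Sup}_C}
\newcommand{\SupU}{\mathsf{Sup}_U}
\newcommand{\EqRes}{\mathsf{EqRes}}
\newcommand{\EqFac}{\mathsf{EqFac}}
\newcommand{\Abs}{\mathsf{Abs}}

\begin{document}

\title{A Short Completeness Proof for Superposition-Based Synthesis under Realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Completeness Proof for Synthesis}
\institute{}
\maketitle

\begin{abstract}
Deductive program synthesis obtains a program from a proof of its specification. Hajdu, Hozzov\'a, Kov\'acs and Wagner introduced SUPRA, a superposition calculus for synthesizing recursion-free programs that must avoid certain uncomputable symbols. They proved that it finds a solution whenever one exists. We give a shorter, self-contained proof of this theorem for the same calculus. We first evaluate an assumed solution in the candidate model of the computable clauses, which leaves a single term $u$ without conditionals. We then keep only the ground instances that are computable or have answer $u$. One minimal-counterexample argument completes the proof.
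\end{abstract}

\section{Introduction}\label{sec:intro}

A functional specification $\forall\bar x\exists y.F[\bar x,y]$ asks for a program that computes an output $y$ from inputs $\bar x$. A saturation-based prover can build such a program while it proves the specification, by recording the terms substituted for $y$ and the case distinctions made along the way~\cite{Green,MW,HKNV}. The task becomes harder when some symbols of $F$ are \emph{uncomputable}, that is, forbidden in the program. The prover must then refuse every inference that would put such a symbol into the recorded answer, and it may lose solutions by doing so.

Hajdu, Hozzov\'a, Kov\'acs and Wagner~\cite{HHKW} designed the calculus SUPRA and an abstraction rule $\Abs$ to prevent this loss. Their main theorem states that the calculus derives a solution for every specification that has one. The present paper gives a simpler proof of that theorem.

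\paragraph{Motivating Example.}
Let the constants $a,b,e$ be computable and the function $f$ uncomputable. The specification
\begin{equation}\label{eq:example}
\forall x\exists y.\ \big((x\approx a\to f(a)\approx e)\land(x\not\approx a\to f(b)\approx e)\big)\to f(y)\approx e
\end{equation}
has the solution ``if $x\approx a$ then $a$ else $b$''. The calculus cannot branch on an equation about $f$, so it can combine two such equations only when their answers unify. A completeness proof has to explain why it is never necessary to combine one that has answer $a$ with one that has answer $b$.

Such a proof assumes that no solution is derived, and builds one structure in which the given solution fails. In that structure the test $x\approx a$ has a definite outcome. If we know the outcome before we interpret $f$, then only one of the answers $a$ and $b$ matters, and the question of combining them does not arise.\qed

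\paragraph{\bf Evaluating the Solution First.}
The proof in~\cite{HHKW} carries all branches of the assumed solution through its model construction. It attaches lists of branch conditions to clauses, extends the clause order to these lists, and generates a set of ground clauses along derivations. Two lemmas, each with four parts, relate the conditions to the answers. There are then two minimal-counterexample arguments, one for computable and one for uncomputable clauses.

Our proof uses the fact that the computable part of the model can be defined without reference to the solution. That part decides every test in the solution and so determines its value $u$, a term without conditionals. From then on we work with ordinary ground clauses in their ordinary order.

Sections~\ref{sec:prelim}--\ref{sec:calculus} recall the setting and the calculus. \emph{Our contributions} are in Section~\ref{sec:completeness}:
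\begin{itemize}
\item We prove the completeness theorem of~\cite{HHKW} with a single minimal-counterexample argument, without branch conditions and without invariants relating answers to branches (Theorem~\ref{thm:main}). The proof applies to every partitioned simplification order.
\item We give an explicit redundancy criterion for answer clauses, and show that the same argument tolerates it (Theorem~\ref{thm:red}).
\end{itemize}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:summary} concludes. The routine proofs are written out in Appendices~\ref{app:calculus} and~\ref{app:completeness}. We assume no result of~\cite{HHKW} and no completeness theorem for superposition.

\section{Preliminaries}\label{sec:prelim}

\paragraph{First-order Logic.}
We use many-sorted logic with equality $\approx$ as the only predicate; other predicates are encoded as functions. A literal is $s\approx t$ or $s\not\approx t$, with unordered \emph{sides} $s$ and $t$, and $s\bowtie t$ stands for either form. A clause is a finite multiset of literals, and $\square$ is the empty clause. The symbol $=$ denotes syntactic identity. We write $s[k]$ for a term in which $k$ occurs, and $s[r]$ for the result of replacing $k$ by $r$. Our arguments hold whether one occurrence or all occurrences are replaced. A most general unifier (mgu) $\sigma$ is taken to be idempotent, so $\sigma\theta=\theta$ for every unifier $\theta$ of the same terms. It contains only symbols of the terms being unified.

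\paragraph{Simplification Orders.}
A simplification order $\succ$ on terms is well-founded, stable under contexts and substitutions, and total on ground terms, and it places each term above its proper subterms. Literals are compared as the multisets $\{s,t\}$ for $s\approx t$ and $\{s,s,t,t\}$ for $s\not\approx t$. Clauses are compared as multisets of literals. These extensions are again well-founded, stable under substitutions, and total on ground expressions. A literal is \emph{maximal} in a clause if the clause has no larger literal. We use the following facts without further mention:
\begin{itemize}
\item If $L\theta$ is maximal in $C\theta$, then $L$ is maximal in $C$.
\item A ground literal with both sides below $s$ is smaller than any ground literal with side $s$. Hence the largest term of a ground clause is a side of its maximal literal.
\item Replacing a literal by finitely many smaller literals makes a clause smaller.
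\end{itemize}

\paragraph{Rewriting.}
Let $R$ be a set of ground rules $l\to r$ with $l\succ r$, such that no left-hand side occurs in the left-hand side of a different rule. Then $R$ terminates and has no critical pairs, so every ground term has a unique normal form~\cite{BN}. We identify $R$ with the structure of ground terms modulo $R$. In it, $s\approx t$ is true exactly when $s$ and $t$ have the same normal form. Since rewriting decreases terms, we have:
\begin{itemize}
\item[(L)] The normal form of $s$ depends only on the rules with left-hand side $\preceq s$.
\end{itemize}

\section{The Synthesis Problem}\label{sec:problem}

The notions of this section and the next are those of~\cite{HHKW}.

\begin{definition}[Specification, solution]
A \emph{specification} $\Lambda=\langle\Sigma_c,\forall\bar x\exists y.F[\bar x,y]\rangle$ consists of a set $\Sigma_c$ of \emph{computable} symbols and a closed formula. An expression is \emph{computable} if all its function symbols are, and \emph{uncomputable} otherwise.

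A \emph{program term} is either an ordinary term, also called \emph{simple}, or has the form $\ite(l\approx r,p,q)$ with simple terms $l,r$ and program terms $p,q$. The latter has the value of $p$ if $l\approx r$ holds, and the value of $q$ otherwise.

A computable program term $p[\bar x]$ is a \emph{solution} if the universal closure of $F[\bar x,p[\bar x]]$ is valid. If there is a solution, $\Lambda$ is \emph{realizable}.
\end{definition}

The inputs $\bar x$ are replaced by fresh computable constants $\bar\alpha$, and $\lnot F[\bar\alpha,y]$ is converted into clauses $C_1,\dots,C_m$. Any further symbols introduced by this conversion are uncomputable. Let $\Phi[y]$ be the conjunction of the $C_i$, with all variables except $y$ universally quantified. We need only the two usual properties of clausification:
\begin{itemize}
\item[(C1)] $\forall y.(\Phi[y]\to\lnot F[\bar\alpha,y])$ is valid.
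\item[(C2)] Every structure for the original symbols and $\bar\alpha$ has an expansion that satisfies $\forall y.(\lnot F[\bar\alpha,y]\to\Phi[y])$.
\end{itemize}

\begin{definition}[Answer clause]
An \emph{answer clause} $\ac{C}{p}$ pairs a clause $C$ with a program term $p$, its \emph{answer}. It is \emph{true} in a structure if every valuation that falsifies $C$ satisfies $F[\bar\alpha,p]$. The \emph{initial} answer clauses of $\Lambda$ are $\ac{C_1}{y},\dots,\ac{C_m}{y}$.
\end{definition}

\begin{remark}\label{rem:ground}
As usual for term models, we assume that every sort has a ground term. As in~\cite{HHKW}, we take a realizable specification to have a solution with no variables besides $\bar x$. Both assumptions hold if every sort has a computable ground term, since such terms can be substituted for the surplus variables. For the lexicographic path orders used in~\cite{HHKW}, this can always be arranged by adding a computable constant of each sort at the bottom of the precedence. The new constants never enter a derivation and do not affect which rules apply.
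\end{remark}

\section{Superposition with Answer Clauses}\label{sec:calculus}

\subsection{The SUPRA Calculus}

The calculus is parameterized by a \emph{partitioned} simplification order: every uncomputable ground term is larger than every computable ground term. An example is a lexicographic path order whose precedence puts the uncomputable symbols above the computable ones. We use this property in the following form:
\begin{itemize}
\item[(P)] A ground term that is $\preceq$ a computable ground term is computable. The same holds for ground clauses, as one sees by comparing their largest terms.
\end{itemize}
Figure~\ref{fig:supra} shows the rules. The \emph{selected} literals of a clause are its maximal literals, and premises are renamed apart.

\begin{figure}[t]
\begin{align*}
(\SupC)\quad&
\frac{\ac{\underline{l\approx r}\lor D}{q}\qquad\ac{\underline{s[l']\bowtie t}\lor C}{p}}
     {\ac{s[r]\bowtie t\lor C\lor D}{\ite(l\approx r,p,q)}\sigma}
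&&\sigma=\mgu(l,l')\\[1.5ex]
(\SupU)\quad&
\frac{\ac{\underline{l\approx r}\lor D}{q}\qquad\ac{\underline{s[l']\bowtie t}\lor C}{p}}
     {\ac{s[r]\bowtie t\lor C\lor D}{p}\sigma}
&&\sigma=\mgu((l,q),(l',p))\\[1.5ex]
(\EqRes)\quad&
\frac{\ac{\underline{s\not\approx t}\lor C}{p}}{\ac{C}{p}\sigma}
&&\sigma=\mgu(s,t)\\[1.5ex]
(\EqFac)\quad&
\frac{\ac{\underline{s\approx t}\lor l\approx r\lor C}{p}}
     {\ac{s\approx t\lor t\not\approx r\lor C}{p}\sigma}
&&\sigma=\mgu(s,l)
\end{align*}
\caption{The rules of SUPRA~\cite{HHKW}. Underlined literals must be selected. The answer of every conclusion must be computable, and in $\SupU$ it must also be simple. Both superposition rules require that $l'$ is not a variable, $r\sigma\not\succeq l\sigma$ and $t\sigma\not\succeq s[l']\sigma$. The rule $\EqFac$ requires $t\sigma\not\succeq s\sigma$ and $r\sigma\not\succ t\sigma$.}
\label{fig:supra}
\end{figure}

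\subsection{Abstraction and Runs}

Before an answer clause takes part in inferences, it is transformed exhaustively by the following rule, whose conclusion replaces its premise:
\[
(\Abs)\quad
\frac{\ac{\underline{s[k]\bowtie t}\lor C}{p}}{\ac{s[x]\bowtie t\lor x\not\approx k\lor C}{p}}
\]
The conditions are: (1)~$s[k]\not\preceq t$; (2)~for some substitution $\theta$, the term $s[k]\theta$ is uncomputable and $k\theta$ is computable; (3)~no proper superterm of $k$ in $s[k]$ satisfies~(2); (4)~$k$ is not a variable; and (5)~$x$ is fresh.

An answer clause is \emph{abstracted} if $\Abs$ does not apply to it. An \emph{abstraction} of an answer clause is an abstracted answer clause obtained from it by zero or more $\Abs$ steps.

\begin{lemma}[Abstraction]\label{lem:abs}
The rule $\Abs$ terminates. If $\ac{C^*}{p}$ is an abstraction of $\ac{C}{p}$ and $C\theta$ is ground, then there is a substitution $\theta^*$ with $p\theta^*=p\theta$ and
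\[
C^*\theta^*\;=\;C\theta\lor k_1\not\approx k_1\lor\dots\lor k_n\not\approx k_n,
\]
where each $k_i$ is a proper subterm of a term in $C\theta$.
\end{lemma}

A \emph{run} from $\Lambda$ starts with an abstraction of each initial answer clause. At each step it performs an inference from the answer clauses it has, and adds an abstraction of the conclusion. A run is \emph{fair} if every inference from its answer clauses is eventually performed, up to renaming. Fair runs exist, because finitely many premises admit only finitely many inferences. All answer clauses of a run are abstracted, and their answers are computable by the side conditions of the rules.

\begin{lemma}[Soundness]\label{lem:sound}
If a run from $\Lambda$ derives $\ac{\square}{p[\bar\alpha]}$, then $p[\bar x]$ is a solution of $\Lambda$.
\end{lemma}

\begin{example}
Take specification~\eqref{eq:example} and the lexicographic path order with precedence $f\gg e\gg\alpha\gg b\gg a$. A run starts with
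\begin{gather*}
\ac{\alpha\not\approx a\lor f(z)\approx e\lor z\not\approx a}{y},\qquad
\ac{\alpha\approx a\lor f(z)\approx e\lor z\not\approx b}{y},\\
\ac{f(y)\not\approx e}{y}.
\end{gather*}
Applying $\SupU$ to the first and third, and then $\EqRes$ twice, gives $\ac{\alpha\not\approx a}{a}$. The second and third likewise give $\ac{\alpha\approx a}{b}$. The two answers meet only now that $f$ has been eliminated: $\SupC$ and $\EqRes$ yield $\ac{\square}{\ite(\alpha\approx a,a,b)}$.\qed
\end{example}

\section{Completeness of SUPRA under Realizability}\label{sec:completeness}

We now prove the main theorem of~\cite{HHKW}.

\begin{theorem}[Completeness under Realizability]\label{thm:main}
Let $\Lambda$ be a realizable specification. Every fair run of SUPRA with $\Abs$ from $\Lambda$ derives an answer clause $\ac{\square}{p[\bar\alpha]}$ such that $p[\bar x]$ is a computable program term and a solution of $\Lambda$.
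\end{theorem}

Suppose that a fair run derives no such answer clause. For each possible output $u$ we define a set of ground clauses and its candidate model. Lemma~\ref{lem:value} chooses $u$ so that a given solution has the value $u$ in the candidate model for $u$. Lemma~\ref{lem:reduce} shows that this model has no least false clause. The model then refutes the given solution.

\begin{definition}[$u$-instance]
Let $u$ be a computable ground simple term. A \emph{$u$-instance} of $\ac{C}{p}$ is a ground clause $C\theta$ such that
\[
C\theta\text{ is computable}\qquad\text{or}\qquad p\theta=u.
\]
For a set $S$ of answer clauses, $N_u(S)$ is the set of $u$-instances of its members.
\end{definition}

In Lemma~\ref{lem:abs}, if $\theta$ makes $C\theta$ a $u$-instance of $\ac{C}{p}$, then $C^*\theta^*$ is a $u$-instance of the abstraction. Indeed, the instantiated answer is unchanged and no new symbols occur.

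The next definition and lemma are a version of the construction of Bachmair and Ganzinger~\cite{BG}. They involve neither answers nor computability.

\begin{definition}[Candidate model]\label{def:model}
Let $N$ be a set of ground clauses. We define a rewrite system $R=R(N)$ by induction on ground terms $l$, writing $R_{\prec l}$ for the set of rules chosen for the terms below $l$. A clause $l\approx r\lor D$ in $N$ is a \emph{candidate for $l$} if
\begin{enumerate}
\item $l\succ r$, and $l$ is irreducible in $R_{\prec l}$;
\item every literal of $D$ is smaller than $l\approx r$; and
\item $D$ is false in $R_{\prec l}\cup\{l\to r\}$.
\end{enumerate}
If $l$ has candidates, we choose one with least $r$ and add $l\to r$ to $R$. The chosen clause \emph{produces} this rule.
\end{definition}

By condition~1, no left-hand side occurs in that of another rule. So $R$ and the systems in condition~3 are structures in the sense of Section~\ref{sec:prelim}.

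\begin{lemma}[False clauses]\label{lem:ground}
Let $R=R(N)$.
\begin{enumerate}
\item If $l\approx r\lor D$ produces $l\to r$, then $D$ is false in $R$.
\item Let $G\in N$ be false in $R$, with maximal literal $L=(s\bowtie t)$ and $s\succeq t$. Then one of the following holds:
\begin{itemize}
\item[(a)] $L$ is negative and $s=t$;
\item[(b)] $G=s\approx t\lor s\approx r\lor G'$ with $s\succ t\succeq r$, and $t\approx r$ is true in $R$;
\item[(c)] $s\succ t$, and $s$ is reducible by a rule $l\to r$ of $R$ with $(l\approx r)\prec L$.
\end{itemize}
\end{enumerate}
\end{lemma}

The choice of $u$ looks circular, since $u$ determines the model and the model determines the value of the solution. The partitioned order removes the circularity.

\begin{lemma}[Choice of the answer]\label{lem:value}
Let $S$ be a set of answer clauses and $w$ a computable ground program term. There is a computable ground simple term $u$ such that $u$ is irreducible in $R(N_u(S))$ and $w\approx u$ is true in $R(N_u(S))$.
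\end{lemma}

\begin{proof}
The set $N_c$ of computable clauses in $N_u(S)$ does not depend on $u$. Let $l$ be a computable ground term. By~(P), all terms below $l$ and all candidates for $l$ are computable. So, by induction on $l$, the constructions of $R(N_c)$ and $R(N_u(S))$ choose the same rule for $l$, or both choose none. By~(L), every computable ground term therefore has the same normal form in $R(N_c)$ and in $R(N_u(S))$, for every $u$.

Now evaluate $w$ in $R(N_c)$: follow the branches selected by its tests until a simple term is reached, and let $u$ be the normal form of that term. It is computable by~(P). In $R(N_u(S))$ the tests have the same outcomes, and the simple term reached has the same normal form $u$.\qed
\end{proof}

\begin{lemma}[Reduction of counterexamples]\label{lem:reduce}
Let $S$ be a set of abstracted answer clauses with computable answers, and let $u$ be irreducible in $R=R(N_u(S))$. Suppose that $G\neq\square$ is the least clause of $N_u(S)$ that is false in $R$. Then there is an inference from $S$ with the following properties.
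\begin{enumerate}
\item It has a ground instance whose largest premise is $G$ and whose conclusion is a $u$-instance $E\prec G$ that is false in $R$.
\item Every abstraction of its conclusion has a $u$-instance that is smaller than $G$ and false in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G$ as a $u$-instance $(s\bowtie t\lor C)\theta$ of some $\ac{s\bowtie t\lor C}{p}\in S$, where $(s\bowtie t)\theta$ is maximal in $G$ and $s\theta\succeq t\theta$. Then $s\bowtie t$ is selected, and $s\theta$ is the largest term of $G$.

\smallskip\noindent\emph{Step 1: $x\theta$ is irreducible for every variable $x$ of $s$.}
Otherwise, change $\theta$ by mapping $x$ to the normal form of $x\theta$. This turns $G$ into a smaller false clause, which is again a $u$-instance. If $G$ is computable, this follows from~(P). If $p\theta=u$, then $x$ does not occur in $p$, because $u$ is irreducible, so $p\theta$ does not change. In both cases we contradict the choice of $G$.

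\smallskip\noindent\emph{Step 2: the ground inference.}
For each case of Lemma~\ref{lem:ground}(2), we name a rule and a ground clause $E$.
\begin{itemize}
\item[(a)] The literal is $s\not\approx t$, and $s\theta=t\theta$. Take $\EqRes$ and $E=C\theta$.

\item[(b)] The literal is $s\approx t$, and $C=l\approx r\lor C'$ with $l\theta=s\theta\succ t\theta\succeq r\theta$ and $(t\approx r)\theta$ true in $R$. Take $\EqFac$ and $E=(s\approx t\lor t\not\approx r\lor C')\theta$.

\item[(c)] We have $s\theta\succ t\theta$, and $s\theta$ is reducible by a rule produced by some $H\in N_u(S)$. After renaming apart and extending $\theta$, the clause $H$ is the $u$-instance $(l\approx r\lor D)\theta$ of some $\ac{l\approx r\lor D}{q}\in S$, and the rule is $l\theta\to r\theta$. The literal $l\approx r$ is selected. All literals of $H$ are smaller than $(s\bowtie t)\theta$, so $H\prec G$. By Step~1, $l\theta=l'\theta$ for a non-variable subterm $l'$ of $s=s[l']$. Take $\SupC$ if $G$ is computable and $\SupU$ otherwise, and let $E=(s[r]\bowtie t\lor C\lor D)\theta$.
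\end{itemize}
The order conditions of the rule follow from these ground inequalities, since $\succ$ is stable under substitutions.

In each case, $E$ arises from $G$ by replacing one literal $K$ with side $s\theta$ by finitely many literals that are false and smaller than $K$. In~(a), $K$ is deleted. In~(b), $K=(l\approx r)\theta$ is replaced by $(t\not\approx r)\theta$. In~(c), $K=(s\bowtie t)\theta$ is replaced by its rewritten form $(s[r]\bowtie t)\theta$ and by the literals of $D\theta$, which are false by Lemma~\ref{lem:ground}(1). Hence $E$ is false and $E\prec G$.

\smallskip\noindent\emph{Step 3: the answers permit the inference.}
Suppose first that $G$ is computable. By~(P), so are $E$ and, in case~(c), $H$. The terms to be unified are unified by $\theta$ and are computable, so their mgu $\sigma$ exists and contains only computable symbols. The answer of the conclusion is $p\sigma$ or $\ite(l\approx r,p,q)\sigma$, and all its parts are computable.

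Suppose now that $G$ is uncomputable. Then $p\theta=u$, and $s\theta$ is uncomputable by~(P). In case~(c), $l'\theta$ is uncomputable too. Otherwise $l'$ would satisfy conditions (1), (2) and~(4) of $\Abs$, and an outermost superterm of $l'$ in $s$ satisfying~(2) would satisfy (1)--(4). This is impossible, as $S$ consists of abstracted clauses. So $H$ is uncomputable, and therefore $q\theta=u=p\theta$. Thus in all three cases $\theta$ solves the unification problem of the rule, and the mgu $\sigma$ exists. The answer $p\sigma$ of the conclusion has the instance $p\sigma\theta=u$, so it is computable and simple.

Either way the inference exists, and $\theta$ turns its conclusion into the $u$-instance $E$. This proves property~1.

\smallskip\noindent\emph{Step 4: abstraction.}
By Lemma~\ref{lem:abs}, every abstraction of the conclusion has a $u$-instance that consists of $E$ and literals $k_i\not\approx k_i$, where each $k_i$ is a proper subterm of a term in $E$. All terms in $E$ are $\preceq s\theta$, so $k_i\prec s\theta$. The added literals are thus false and smaller than $K$, like those of Step~2. This proves property~2.\qed
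\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $S$ be the set of answer clauses of a fair run. By Lemma~\ref{lem:sound}, it suffices to show that $S$ contains some $\ac{\square}{p}$. Suppose it does not. Take a solution with no variables besides $\bar x$, and replace $\bar x$ by $\bar\alpha$. This gives a computable ground program term $w$ such that $F[\bar\alpha,w]$ is valid. Choose $u$ by Lemma~\ref{lem:value}, and let $R=R(N_u(S))$.

If some clause of $N_u(S)$ were false in $R$, then Lemma~\ref{lem:reduce} and fairness would give a false clause of $N_u(S)$ below the least one. So $R$ satisfies $N_u(S)$.

Every ground clause $C_i\theta$ with $y\theta=u$ is a $u$-instance of the initial answer clause $\ac{C_i}{y}$. By Lemma~\ref{lem:abs}, it is equivalent to a member of $N_u(S)$, and so it is true in $R$. As every element of $R$ is the value of a ground term, $R$ satisfies $\Phi[u]$, and hence $\lnot F[\bar\alpha,u]$ by~(C1). But $w\approx u$ is true in $R$, which contradicts the validity of $F[\bar\alpha,w]$.\qed
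\end{proof}

\paragraph{Redundancy.}
The theorem of~\cite{HHKW} is a statement about derivability, but its proof is phrased for sets saturated up to redundancy. The order and the consequence relation on answer clauses that this notion needs are left implicit there. The sets $N_u(S)$ give a way to make them precise.

\begin{definition}[Redundancy]\label{def:red}
An answer clause is \emph{redundant} w.r.t.\ $S$ if, for every $u$, each of its $u$-instances follows from smaller clauses of $N_u(S)$. An inference is \emph{redundant} w.r.t.\ $S$ if the following holds for every $u$: whenever a ground instance of the inference has largest premise $G$, and its conclusion is a $u$-instance $E\prec G$, then $E$ follows from the clauses of $N_u(S)$ smaller than $G$.
\end{definition}

\begin{theorem}[Completeness with Redundancy]\label{thm:red}
Let $S$ be the set of answer clauses of a run from a realizable specification $\Lambda$. Suppose that every inference from non-redundant members of $S$ is redundant or has an abstraction of its conclusion in $S$. Then $S$ contains some $\ac{\square}{p[\bar\alpha]}$, and $p[\bar x]$ is a solution of $\Lambda$.
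\end{theorem}

\begin{remark}
Definition~\ref{def:red} makes two choices, each for a reason.

First, consequence cannot ignore answers. Let only $a$ be computable, let $g\gg c\gg a$, and consider $\exists y.(y\approx c\lor g(y)\approx g(a))$, which has the solution $a$. The initial answer clauses are $\ac{y\not\approx c}{y}$ and $\ac{g(y)\not\approx g(a)}{y}$. Every ground instance of the second clause follows from the smaller instance $c\not\approx c$ of the first. Yet the first admits no inference on its own.

Second, we compare a conclusion with the largest premise, whereas the wording in~\cite{HHKW} exempts a conclusion that exceeds some premise. Read literally, that wording would discard the inference from $a\approx b$ and $f(a)\not\approx f(b)$ to $f(b)\not\approx f(b)$ under $f\gg a\gg b$, and this inference is needed.
\end{remark}

\section{Related Work}\label{sec:related}

\paragraph{Saturation-Based Synthesis.}
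The calculus and Theorem~\ref{thm:main} are due to Hajdu et al.~\cite{HHKW}, who refine the framework of~\cite{HKNV}. Theirs is the only earlier proof that we know of, and ours keeps several of its ideas. It too lets an assumed solution govern the choice of ground instances, and it too uses $\Abs$ to exclude computable rewrite steps inside uncomputable terms. It also normalizes the solution in the model of the computable clauses, but it then retains all branches. What is new here is the passage to one branch before the ground instances are chosen, together with the resulting direct definition of $N_u(S)$.

\paragraph{Deductive Approaches to Synthesis.}
Answer literals go back to Green~\cite{Green}. Conditional answers are used by Lee, Waldinger and Chang~\cite{LWC} and by Manna and Waldinger~\cite{MW}. Tammet~\cite{Tammet} proved resolution complete for definite answers with case analysis, also under restrictions on the signature of the answer. Hozzov\'a and Bj{\o}rner~\cite{HB} treat uncomputable symbols by SMT solving.

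\paragraph{Related Completeness Results.}
Definition~\ref{def:model}, Lemma~\ref{lem:ground} and the reduction of a least counterexample follow Bachmair and Ganzinger~\cite{BG}; see~\cite{NR} for a survey. Waldmann~\cite{Waldmann} also organizes the construction as an induction on left-hand sides. The use of irreducibility to protect parts of a clause from rewriting, as we protect the answer in Step~1, is familiar from basic paramodulation~\cite{BGLS}.

\paragraph{Restricted Inferences.}
Hierarchic superposition~\cite{BGW,BW} likewise combines abstraction, an order that puts one part of the signature below the other, and a restricted class of ground instances. Step~4 uses an observation found in~\cite{BW}: on the ground level, abstraction adds only literals $k\not\approx k$ that are smaller than the literal on which the inference acts.

\section{Summary and Outlook}\label{sec:summary}

We have reproved the completeness of SUPRA under realizability. The computable clauses fix the value $u$ of an assumed solution, and the usual model construction then applies to the instances that are computable or have answer $u$. Inferences between computable instances may branch freely, while inferences between uncomputable instances have equal answers. Abstraction ensures that no inference between the two kinds is needed. It would be useful to determine which simplification rules of existing provers are compatible with Definition~\ref{def:red}.

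\begin{thebibliography}{99}

\bibitem{BN}
Baader, F., Nipkow, T.: Term Rewriting and All That. Cambridge University Press (1998)

\bibitem{BG}
Bachmair, L., Ganzinger, H.: Rewrite-based equational theorem proving with selection and simplification. J. Log. Comput. 4(3), 217--247 (1994)

\bibitem{BGLS}
Bachmair, L., Ganzinger, H., Lynch, C., Snyder, W.: Basic paramodulation. Inf. Comput. 121(2), 172--192 (1995)

\bibitem{BGW}
Bachmair, L., Ganzinger, H., Waldmann, U.: Refutational theorem proving for hierarchic first-order theories. Appl. Algebra Eng. Commun. Comput. 5, 193--212 (1994)

\bibitem{BW}
Baumgartner, P., Waldmann, U.: Hierarchic superposition revisited. arXiv:1904.03776 (2019)

\bibitem{Green}
Green, C.: Theorem-proving by resolution as a basis for question-answering systems. Machine Intelligence 4, 183--205 (1969)

\bibitem{HHKW}
Hajdu, M., Hozzov\'a, P., Kov\'acs, L., Wagner, E.M.: Completeness of synthesis under realizability assumptions using superposition. In: IJCAR 2026, Part~I, pp. 22--40. Springer (2026). Extended version: arXiv:2605.19683

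\bibitem{HB}
Hozzov\'a, P., Bj{\o}rner, N.: Synthesiz3 this: an SMT-based approach for synthesis with uncomputable symbols. arXiv:2504.16536 (2025)

\bibitem{HKNV}
Hozzov\'a, P., Kov\'acs, L., Norman, C., Voronkov, A.: Program synthesis in saturation. In: CADE~29. Springer (2023). Extended version: arXiv:2402.18962

\bibitem{LWC}
Lee, R.C.T., Waldinger, R.J., Chang, C.L.: An improved program-synthesizing algorithm and its correctness. Commun. ACM 17(4), 211--217 (1974)

\bibitem{MW}
Manna, Z., Waldinger, R.: A deductive approach to program synthesis. ACM Trans. Program. Lang. Syst. 2(1), 90--121 (1980)

\bibitem{NR}
Nieuwenhuis, R., Rubio, A.: Paramodulation-based theorem proving. In: Handbook of Automated Reasoning, vol.~I, pp. 371--443. Elsevier and MIT Press (2001)

\bibitem{Tammet}
Tammet, T.: Completeness of resolution for definite answers with case analysis. In: CSL 1994, pp. 309--323. Springer (1995)

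\bibitem{Waldmann}
Waldmann, U.: On the (in-)completeness of destructive equality resolution in the superposition calculus. arXiv:2405.03367 (2024)

\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:calculus}}\label{app:calculus}

\begin{proof}[of Lemma~\ref{lem:abs}]
By condition~(2), $k$ is a proper subterm of $s[k]$, and by condition~(4) it is not a variable. Each step therefore decreases the number of occurrences of function symbols that lie strictly below the top of a side of a literal. So $\Abs$ terminates.

For one step, let $\theta^*$ map the fresh variable $x$ to $k\theta$ and agree with $\theta$ elsewhere. This restores the original instance, adds the literal $k\theta\not\approx k\theta$, and leaves $p\theta$ unchanged. The claim follows by induction on the number of steps.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:sound}]
Take any structure for the original symbols and $\bar\alpha$, and expand it as in~(C2). The initial answer clauses are true in the expansion, and instances of true answer clauses are true. To see that the rules preserve truth, apply $\sigma$ to the premises and fix a valuation that falsifies the clause of the conclusion.
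\begin{itemize}
\item For $\EqRes$, $\EqFac$ and $\Abs$, the valuation also falsifies the clause of the premise, which has the same answer.
\item For $\SupC$ and $\SupU$, suppose first that $(l\approx r)\sigma$ is false. Then the clause of the left premise is false, so $F[\bar\alpha,q\sigma]$ holds. If $(l\approx r)\sigma$ is true, then the clause of the right premise is false, so $F[\bar\alpha,p\sigma]$ holds. In both cases the answer of the conclusion has the required value, since $p\sigma=q\sigma$ in $\SupU$.
\end{itemize}
So if $\ac{\square}{p[\bar\alpha]}$ is derived, then $F[\bar\alpha,p[\bar\alpha]]$ holds under every valuation. Being computable, $p[\bar\alpha]$ contains none of the symbols added in the expansion. The structure was arbitrary and the constants $\bar\alpha$ are fresh, so $p[\bar x]$ is a solution.\qed
\end{proof}

\section{Proofs from Section~\ref{sec:completeness}}\label{app:completeness}

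\begin{proof}[of Lemma~\ref{lem:ground}]
1. All terms of $D$ are $\preceq l$. By~(L), $D$ has the same truth value in $R$ as in $R_{\prec l}\cup\{l\to r\}$.

2. If $s=t$, then the false literal $L$ is negative, and (a) holds. So let $s\succ t$. If $L$ is negative, then $s$ has the same normal form as the smaller term $t$. Hence $s$ is reducible by some rule $l\to r$. As $r\prec l\preceq s$, we have $\{l,r\}\prec\{s,s,t,t\}$, and (c) holds.

Now let $G=s\approx t\lor D$. If $s$ is reducible in $R_{\prec s}$, then (c) holds. Assume that it is not, and that (b) fails. We claim that $G$ is a candidate for $s$. By~(L), terms below $s$ have the same normal form in $R$ and in $R'=R_{\prec s}\cup\{s\to t\}$. Let $K$ be a literal of $D$.
\begin{itemize}
\item If both sides of $K$ are below $s$, then $K\prec L$, and $K$ is false in $R'$ because it is false in $R$.
\item Otherwise $K\preceq L$ forces $K=(s\approx r)$ with $r\preceq t$. Since (b) fails, $t$ and $r$ have different normal forms. Hence $r\prec t$, so $K\prec L$. Moreover, $K$ is false in $R'$, where $s$ rewrites to $t$.
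\end{itemize}
This proves the claim. So $R$ contains a rule $s\to r$ with $r\preceq t$. Since $L$ is false in $R$, we have $r\neq t$, and (c) holds.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:red}]
Suppose that $S$ contains no $\ac{\square}{p}$, and let $S'$ be the set of its non-redundant members. Choose $w$ as in the proof of Theorem~\ref{thm:main}, choose $u$ by Lemma~\ref{lem:value} for $S'$, and let $R=R(N_u(S'))$.

Suppose that $G$ is the least clause of $N_u(S)$ that is false in $R$. It does not follow from smaller clauses of $N_u(S)$, since these are true. So $G$ belongs to $N_u(S')$, and it is the least false clause there. Consider the inference from $S'$ given by Lemma~\ref{lem:reduce}. It is not redundant, by property~1, and no abstraction of its conclusion lies in $S$, by property~2. This contradicts the hypothesis.

Hence $R$ satisfies $N_u(S)$, and the last paragraph of the proof of Theorem~\ref{thm:main} gives a contradiction. So $S$ contains some $\ac{\square}{p[\bar\alpha]}$, and $p[\bar x]$ is a solution by Lemma~\ref{lem:sound}.\qed
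\end{proof}

\end{document}
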